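\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bin}{\{0,1\}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\prev}{\mathsf{prev}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\Conv}{\mathsf{Conv}}
\newcommand{\cP}{\mathsf{P}}
\newcommand{\cV}{\mathsf{V}}
\newcommand{\cB}{\mathsf{B}}

\title{The Cost of Doubly Efficient Proofs Without Collision Resistance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
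\maketitle

\begin{abstract}
We prove lower bounds for doubly efficient proofs and arguments that check the steps of a computation through a black-box sub-protocol of the GKR type. Their messages may be arbitrary and their coins may be private. Soundness may be statistical, with any number of rounds. It may also rest on a one-way function with security parameter $\kappa$, through a black-box reduction, with $o(\kappa/\log(T\kappa))$ rounds.

For general computations of $T$ steps, every such protocol has cost $\Omega(T^{1/3})$. In this model, therefore, one-way functions cannot replace collision-resistant hashing in delegating all of $\mathsf{P}$. For small-space computations, every such protocol has cost $2^{\Omega(\sqrt{\log T})}$. This matches the protocol of Chen, Hong, Kalai and Xi (2026), so a polynomial-time verifier stops at $T=n^{O(\log n)}$ even with one-way functions. Both results concern a class of constructions. They do not settle whether $\mathsf{IP}=\mathsf{PSPACE}$ has a doubly efficient version.
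\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

An interactive proof lets a weak verifier check a computation that it cannot afford to repeat. By the $\mathsf{IP}=\mathsf{PSPACE}$ theorem \cite{LFKN92,Sha92}, a computation in time $T$ and space $S$ can be checked in time $\poly(S,n)$. The prover in that theorem takes time exponential in $S$, even when $T$ is far smaller.

\paragraph{Doubly efficient proofs.}
Goldwasser, Kalai and Rothblum \cite{GKR15} asked for provers that run in time $\poly(T)$, and obtained them for low-depth circuits. Reingold, Rothblum and Rothblum \cite{RRR16} treated bounded space by batching unambiguous proofs. Berger, Goyal, Hong and Kalai \cite{BGHK25} improved the batching, building on \cite{RR20}, and obtained a polynomial-time verifier for polynomial space and $T=n^{O(\sqrt{\log n/\log\log n})}$. The current record is due to Chen, Hong, Kalai and Xi \cite{CHKX26}, whose verifier runs in time $2^{O(\sqrt{\log T})}\poly(S)$. This reaches $T=n^{O(\log n)}$. Reaching every $T$ is a major open problem; see also \cite{WX26}.

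\paragraph{Doubly efficient arguments.}
If soundness is needed only against efficient provers, collision-resistant hashing handles all of $\mathsf{P}$, with no bound on space or depth \cite{Kil92}. Amit and Rothblum asked how much of this can be done from one-way functions. They gave constant-round arguments for bounded depth \cite{AR23} and for bounded space \cite{AR24}. Rothblum \cite{Rot26} recently reported a polylogarithmic dependence on $T$ for bounded space. To our knowledge, general time-$T$ computation is open.

\paragraph{Checking many steps at once.}
A central tool in these works is the GKR protocol run on a long string that the verifier never reads. It takes a claim such as ``these pairs of configurations are legal steps'' and outputs a claimed hash value of the string, namely some evaluations of its low-degree extension. For any fixed string that violates the claim, the hash value is wrong with high probability. Checksums, subsampling, proofs of proximity and hash trees are then used to exploit the wrong value. We study the following question.
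\begin{quote}
How long a computation can be verified with this tool and one-way functions, if the rest of the protocol is unrestricted?
\end{quote}

\subsection{Our Results}

We give the steps of the computation as an oracle $f$ on $S$-bit words. The verifier may evaluate $f$ directly. It may also make \emph{calls} to a sub-protocol with the guarantee above, for an arbitrary predicate that makes $\poly(T)$ parallel queries to $f$. We say that the protocol is \emph{black-box} if its soundness uses only that guarantee about the calls, and uses the one-way function and the cheating prover only as oracles. Its \emph{cost} $C\ge\max(S,\kappa)$ bounds the prover's communication, the number of direct evaluations and the number of calls. Section~\ref{sec:prelim} gives the definitions.

In both theorems below, $S$ is at least a sufficiently large multiple of $\log(T\kappa)$. The protocol is either statistically sound, or has $o(\kappa/\log(T\kappa))$ rounds and a reduction to one-wayness with loss $\poly(T,\kappa)$.

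\begin{theorem}[General time, informal]\label{thm:time}
There is a computation with $T$ steps and running time $T\cdot\poly(S,\log T)$ for which every black-box protocol has cost $\Omega(T^{1/3})$. More precisely, a protocol with $q$ calls has cost $\Omega(\sqrt{T/q})$.
\end{theorem}

\begin{theorem}[Bounded space, informal]\label{thm:space}
There is a computation with $T$ steps and space $O(S)$ for which every black-box protocol of cost $C$ makes $\Omega\big((4/3)^{\log T/\log(8C)}\big)$ calls. In particular, $C=2^{\Omega(\sqrt{\log T})}$.
\end{theorem}

\paragraph{Tightness.}
The protocol of \cite{CHKX26} consults the machine only in its base case, by running GKR on a batch of single steps. It is therefore black-box, and Theorem~\ref{thm:space} shows that its dependence on $T$ is optimal in the model, up to the constant in the exponent. No change to its checksums, its proof of proximity or its recursion can reach $T=n^{\omega(\log n)}$ while the base case is used in this way.

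\begin{remark}[What is not proved]
We do not obtain an algebrization barrier in the sense of \cite{AW09}. A protocol that queries a low-degree extension of $f$ in its own way lies outside the model. So does one that manipulates the internal messages of the sub-protocol, as the recursive batching of \cite{BGHK25} does. Sub-protocols that touch neither oracle are ordinary messages and are unrestricted. For arguments, we say nothing about $\Omega(\kappa/\log(T\kappa))$ rounds or about reductions with exponential loss.
\end{remark}

\begin{remark}[Comparison with \cite{Rot26}]
The parameters reported in \cite{Rot26} are $\polylog(T)$ rounds and communication $S\cdot\poly(\log T,\kappa)$. They are consistent with Theorem~\ref{thm:space} for $T\le\kappa^{O(\log\kappa)}$. When $T=\kappa^{\omega(\log\kappa)}$ and $\kappa=(\log T)^{\omega(1)}$, the theorem rules them out in our model, so that construction or its analysis must go outside the model. We have not determined where it does so.
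\end{remark}

\subsection{Additional Related Work}

Our cheating prover repeatedly resamples its state conditioned on the transcript. This idea is not new. It appears in Fortnow's simulation-based prover \cite{For87}, in Simon's collision finder \cite{Sim98}, in the oracle $\mathsf{Sam}$ of Haitner, Hoch, Reingold and Segev \cite{HHRS15}, and in the notion of accessible entropy \cite{HRVW09}. That few rounds of resampling do not invert a random one-way function is due to \cite{HHRS15}; we prove the variant we need in Section~\ref{sec:owf}. Bitansky et al.\ \cite{BKPRV24} showed that batch proofs for $\mathsf{NP}$ must hide the witness, which is evidence against their existence.

Those arguments start from entropy that the honest party already has, in its coins or in its choice of witness. A deterministic computation has a single correct run. Our contribution is a way to place entropy in a false run so that no small collection of checks can isolate an error from it.

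The authors of \cite{CHKX26} observe that using a batching theorem as a black box cannot pass $n^{O(\log n)}$ unless the batching has rate one. That observation concerns one recursive construction, and they propose their direct protocol as a way around it. Theorem~\ref{thm:space} applies to the direct approach.

\section{Technical Overview}

\paragraph{Decoy runs.}
The cheating prover chooses a secret set $H$ of steps and replaces their results by random words $w$. All other steps are computed correctly. This \emph{decoy run} is the true run of a patched oracle $f^w$, and the prover imitates the honest prover on $f^w$. If $f$ is random, then $f^w$ is random and independent of $H$. So the verifier chooses what to check without any information about $H$.

\paragraph{Resampling.}
A prover that holds on to one decoy is caught. A call that covers a step in $H$ must output a hash value that is wrong for that decoy. Our prover instead draws a fresh $w$ in every round, conditioned on its earlier messages. This does not change the distribution of the transcript. It also respects the guarantee of a call, provided that no particular invalid string is likely to be drawn.

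Let $A$ be the set of steps that a call examines. If $A$ misses $H$, the string is valid. If $A$ is \emph{rich}, meaning that the inputs of its steps carry far more than $C$ bits of entropy, then the string is unpredictable even given the transcript. The prover fails only when $A$ meets $H$ and is not rich. We need a distribution on $H$ that makes this unlikely for every fixed $A$.

\subsection{Hiding the Errors}

\paragraph{General time.}
With a large memory, every step can depend on all earlier ones. We take $H$ to be a random block of $K=2C$ consecutive steps. Any $K$ later steps then form a rich set. So $A$ is dangerous only if one of its last $K$ elements lies in $H$, which has probability $O(K^2/T)$.

\paragraph{Bounded space.}
With a small memory, the run between two consecutive errors carries only $S$ bits of entropy. A rich set must meet many such stretches. We write the steps in base $4K$, with $h=\log_{4K}T$ digits, and let $H$ be a \emph{random subcube}. Each digit is free with probability $1/2$ and is otherwise fixed at random.

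Reveal the digits from the most significant one, and follow the intervals that meet both $A$ and $H$. If $A$ meets many of their subintervals, then a free digit makes $A$ rich. If it meets few, then a fixed digit probably makes $A$ miss $H$. Either way, $A$ stays dangerous with probability at most $3/4$ per digit. The verifier must in effect guess which digits are free. These two alternatives mirror the two recursive branches of \cite{CHKX26}, one for few errors and one for many.

\subsection{Why One-Way Functions Do Not Help}

Resampling finds collisions, and this is how collision-resistant hashing excludes our prover. It does not find a preimage of a given challenge. A reduction with $t$ queries can rewind the prover and keep the reply it likes best. This multiplies the weight of the samples that contain the preimage by about $t$ per round. That weight starts near $2^{-\kappa}$, so it stays negligible for $o(\kappa/\log t)$ rounds.

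\section{Preliminaries}\label{sec:prelim}

We use the following conventions.
\begin{itemize}
\item Logarithms are in base two, and $[T]=\{1,\dots,T\}$.
\item $N>T$ is a prime, $\FF$ is the field with $N$ elements, and $S=\log N$.
\item A \emph{step oracle} is a tuple $f=(f_1,\dots,f_T)$ of maps $\FF\to\FF$. The query $(i,u)$ is answered by $f_i(u)$.
\item The one-way function is a second oracle $\pi:\bin^\kappa\to\bin^{3\kappa}$. It is omitted when soundness is statistical.
\end{itemize}

\subsection{Two Computations}

The \emph{run} of $f$ consists of inputs $u_i$ and answers $a_i=f_i(u_i)$ for $i\in[T]$. Its output is $\out(f)=a_T$. A claim $(f,y)$ is \emph{true} if $y=\out(f)$. We consider two rules for the inputs.
\begin{itemize}
\item In $\Path$, each $f_i$ is a permutation, $u_1=0$ and $u_i=a_{i-1}$. This takes space $O(S)$.
\item In $\Conv$, each $f_i$ is an arbitrary function and $u_i=\sum_{j<i}a_j/(i-j)$. This takes $T\cdot\polylog(T)$ field operations, by the standard method for online convolution \cite{FS74}.
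\end{itemize}
A \emph{uniform} $f$ consists of independent uniform permutations in the first case, and independent uniform functions in the second.

\subsection{Protocols with Calls}

Fix parameters $R,C,q,Q$ with $1\le q\le C\le Q$, $C\ge16$ and $C\ge\kappa$. Here $Q$ is the budget of the honest prover, typically $\poly(T,S,\kappa)$.

\begin{definition}[Call]
A call consists of the following.
\begin{itemize}
\item A predicate $\Phi$ on strings $z$ of some fixed length at most $Q$. It computes from $z$ a list $L(z)$ of at most $Q$ queries to $f$, and then a verdict $\Phi^f(z)\in\bin$ from $z$ and the answers. Both computations are arbitrary and may query $\pi$.
\item An error $\epsilon\ge2^{-C}$, and a hash family with $\Pr_r[\mathsf{h}_r(z)=\mathsf{h}_r(z')]\le\epsilon/4$ for all $z\ne z'$.
\end{itemize}
\end{definition}

In GKR, $\mathsf{h}_r(z)$ is the low-degree extension of $z$ at one or more random points.

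\begin{definition}[$(R,C,q,Q)$-protocol]
The parties $\cP$ and $\cV$ receive $y$, have access to $f$ and $\pi$, and may toss private coins. In round $j\in[R]$:
\begin{enumerate}
\item $\cV$ sends a message, which specifies zero or more calls, followed by a uniform seed $r_j$.
\item Before reading $r_j$, $\cP$ chooses a string $z$ for each call and evaluates $\Phi^f(z)$.
\item $\cP$ sends a reply from a fixed set $M_j$. If some verdict was $0$, the reply is $\bot$ and $\cV$ rejects. Otherwise the reply contains the value $\mathsf{h}_{r_j}(z)$ for each call, and any other data.
\end{enumerate}
For every $\pi$, every true claim is accepted with probability at least $2/3$. The costs are as follows.
\begin{itemize}
\item $S+\sum_j\log|M_j|\le C$, and $\cV$ makes at most $C$ queries to $f$.
\item The messages of $\cV$, including seeds, have fixed lengths with sum at most $Q$.
\item Every sequence of such messages specifies at most $q$ calls, and causes $\cP$ to make at most $Q$ queries to $\pi$.
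\end{itemize}
Each seed has at least $2C+\log Q+4$ bits, which can be arranged by adding unused bits.
\end{definition}

We place no other limit on the running time of either party, or on the prover's access to $f$.

\subsection{Black-Box Soundness}

The next definition is the soundness guarantee of GKR, imposed as a restriction on cheating provers.

\begin{definition}[Admissible prover]
A deterministic prover is \emph{admissible} for $(f,\pi)$ if the following holds. Fix any verifier messages up to, but excluding, a seed $r_j$. Fix a call $(\Phi,\epsilon,\mathsf{h})$ of round $j$ and a string $z_0$ with $\Phi^f(z_0)=0$. Then the prover returns $\mathsf{h}_{r_j}(z_0)$ for that call on at most an $\epsilon$ fraction of the seeds $r_j$.
\end{definition}

\begin{definition}[Soundness]
A prover \emph{cheats} on a false claim if it is admissible and is accepted with probability at least $1/2$. A protocol is \emph{statistically sound} if no prover cheats.

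For $t\ge2$, a protocol has a \emph{$t$-reduction} if for every false claim there is an oracle algorithm $\cB$ with the following property. For every $\pi$ and every prover $\cP^*$ that cheats on the claim, $\cB^{\pi,\cP^*}(\pi(x))$ outputs a preimage of $\pi(x)$ with probability at least $1/t$, for uniform $x$. The algorithm makes at most $t$ queries. A query to $\cP^*$ extends the empty conversation, or any conversation seen earlier, by one round.
\end{definition}

\begin{remark}
A circuit with $D$ layers of $f$-gates can be handled by $O(D)$ calls. Go through the layers from last to first. The string of each call is one layer, and its predicate says that the next layer has the hash value just claimed. For a fixed input, a wrong claim about one layer gives a wrong claim about the previous one, except with probability $\epsilon$.
\end{remark}

\section{Our Lower Bounds}

\begin{theorem}[Formal version of Theorems~\ref{thm:time} and~\ref{thm:space}]\label{thm:main}
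Consider an $(R,C,q,Q)$-protocol with $N\ge300QT$. Suppose that it is statistically sound, or has a $t$-reduction with $t<2^{\kappa/(2R)}/(6\sqrt Q)$.
\begin{enumerate}
\item If it is a protocol for $\Conv$, then $qC^2>T/800$.
\item If it is a protocol for $\Path$, then $q>\frac1{100}(4/3)^h$, where $h=\lfloor\log T/\log(8C)\rfloor$.
\end{enumerate}
\end{theorem}

The informal statements follow from $q\le C$. If $t,Q\le\poly(T,\kappa)$, the condition on $t$ holds whenever $R=o(\kappa/\log(T\kappa))$.

Both conclusions are trivial when $T<8C$, so assume $T\ge8C$. Throughout, put
\[
K=2C,\qquad \delta=\frac1{100C}.
\]

\subsection{Our Ingredients}

\subsubsection{Decoy Runs}

Let $H\subseteq[T]$ and $w\in\FF^H$. The \emph{decoy run} computes its inputs $u_i(w)$ by the usual rule. Its answers are $a_i=w_i$ for $i\in H$, and $a_i=f_i(u_i(w))$ otherwise.

For $i\in H$, let $e_i=f_i(u_i(w))$ be the displaced answer. The \emph{patched oracle} $f^w$ agrees with $f$ at steps outside $H$. For $i\in H$ it is defined as follows.
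\begin{itemize}
\item In $\Conv$, $f^w_i$ is $f_i$ with the value at $u_i(w)$ changed to $w_i$.
\item In $\Path$, $f_i^w$ is $f_i$ followed by the transposition of $e_i$ and $w_i$.
\end{itemize}
In both cases the run of $f^w$ is the decoy run. Call a query \emph{patched} if $f$ and $f^w$ answer it differently. For a list $L$ of queries, let
\[
A(L,w)=\{i:(i,u_i(w))\in L\}.
\]

\begin{lemma}[Patching is invisible]\label{lem:patch}
Fix $H$, and let $f$ and $w$ be uniform. Then $f^w$ is uniform. A query $(i,u)$ can be patched only if $i\in H$. Conditioned on $f^w$, each query $(i,u)$ with $u\ne u_i(w)$ is patched with probability at most $1/N$.
\end{lemma}

\begin{proof}
The map $(f,w)\mapsto(f^w,e)$ is injective: the run of $f^w$ gives $w$ and all the inputs, and $e$ then undoes the patches. It is therefore a bijection, so $f^w$ and $e$ are independent and uniform. In $\Conv$ no query off the run is patched. In $\Path$ the only candidate at step $i$ is $(f_i^w)^{-1}(e_i)$, which is uniform given $f^w$.
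\end{proof}

\subsubsection{Hiding Distributions}

\begin{definition}[Hiding distribution]\label{def:hide}
A \emph{hiding distribution with error $\beta$} is a distribution on sets $H\subseteq[T]$, together with a family of \emph{rich} subsets of $[T]$ for each $H$. Every rich set has at least $K$ elements. With $f$ and $w$ uniform, the following must hold.
\begin{itemize}[label=-]
\item \textbf{Wrong output:} $\Pr[\out(f^w)=\out(f)]\le(T+1)/N$.
\item \textbf{No isolation:} for every $A\subseteq[T]$, $\Pr_H[A\cap H\ne\varnothing\text{ and $A$ is not rich}]\le\beta$.
\item \textbf{Unpredictability:} there are sets $G=G(f,H)\subseteq\FF^H$ with $\Pr_{f,H,w}[w\notin G]\le\delta$, such that for all $f$, all $H$ and every list $L$ of at most $Q$ queries,
\[
\Pr_w[w\in G\text{ and $A(L,w)$ is rich}]\le(QT/N)^K/\delta.
\]
\end{itemize}
\end{definition}

\begin{lemma}[Hiding in a block]\label{lem:conv}
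$\Conv$ has a hiding distribution with error $8C^2/T$.
\end{lemma}

\begin{lemma}[Hiding in a subcube]\label{lem:path}
$\Path$ has a hiding distribution with error $(3/4)^h$.
\end{lemma}

\subsubsection{The Resampling Prover}

Fix $f,H,y$ and $\pi$. A \emph{sample} is a pair $s=(w,\omega)$, where $w\in\FF^H$ and $\omega$ is a random tape for $\cP$. To \emph{run} $s$ is to run $\cP$ on input $\out(f^w)$, with oracles $f^w,\pi$ and tape $\omega$.

A \emph{history} $\nu$ lists the messages of both parties in the first few rounds. It is \emph{live} if no reply is $\bot$. Let $W(\nu)$ be the set of samples that have $\out(f^w)=y$ and that give the replies in $\nu$ when run on the verifier messages in $\nu$. Let $p(\nu)$ be the fraction of all samples that lie in $W(\nu)$. We write $\nu_0$ for the empty history.

Given a history $\nu$ and the verifier's next message and seed, the prover $\cP^*$ acts as follows.
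\begin{enumerate}
\item If $\nu$ is not live, reply $\bot$.
\item\label{step:light} If $p(\nu)<2^{-4C}$, reply $\bot$.
\item Draw a uniform $s=(w,\omega)\in W(\nu)$, and run it through the current round.
\item\label{step:exposed} Call a call with string $z$ \emph{exposed} if $L(z)$ contains a patched query, and either $w\notin G$ or $A(L(z),w)$ is not rich. If some call of this round is exposed, reply $\bot$.
\item Otherwise send the reply of $s$.
\end{enumerate}
We make the draws in advance, with independent randomness for each sequence of verifier messages. Thus $\cP^*$ is a deterministic prover chosen at random.

\begin{lemma}[Admissibility]\label{lem:adm}
For all $f,H,y,\pi$, the prover $\cP^*$ is admissible with probability at least $1-2^{-Q}$.
\end{lemma}

\begin{lemma}[Acceptance]\label{lem:acc}
If $\beta\le1/(100q)$, then there are $f,H,y$ such that $y\ne\out(f)$, $p(\nu_0)\ge2^{-2C}$, and $\cV$ accepts $\cP^*$ with probability at least $0.6$. The probability is over a uniform $\pi$, the choice of $\cP^*$ and the coins of $\cV$.
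\end{lemma}

\begin{lemma}[One-wayness survives]\label{lem:owf}
Fix $f,H,y$ with $p(\nu_0)\ge2^{-2C}$. For uniform $\pi$ and $x$, any algorithm that makes at most $t\ge2$ queries to $\pi$ and $\cP^*$ inverts $\pi(x)$ with probability at most $6Qt\cdot2^{-\kappa/R}$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemmas~\ref{lem:conv} and~\ref{lem:path}, it suffices to show that every hiding distribution has error $\beta>1/(100q)$. Suppose not, and fix $f,H,y$ from Lemma~\ref{lem:acc}.

The acceptance probability has mean at least $0.6$ over $(\pi,\cP^*)$, so it is at least $1/2$ with probability at least $0.2$. By Lemma~\ref{lem:adm}, $\cP^*$ cheats with probability at least $0.2-2^{-Q}\ge1/6$. In particular, the protocol is not statistically sound.

A $t$-reduction now inverts with overall probability at least $1/(6t)$. By Lemma~\ref{lem:owf}, $1/(6t)\le6Qt\cdot2^{-\kappa/R}$. This gives $t\ge2^{\kappa/(2R)}/(6\sqrt Q)$, contrary to the hypothesis. \qed

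\subsection{Proof of Lemma~\ref{lem:conv}: Hiding in a Block}

Let $H=\{b+1,\dots,b+K\}$ be uniform among $\lfloor T/K\rfloor$ disjoint blocks. A set is rich if it has at least $K$ elements greater than $b+K$.

\paragraph{No isolation.}
If $A$ meets $H$ and is not rich, then $\max(A\cap H)$ is one of the $K$ largest elements of $A$. So the probability is at most $K/\lfloor T/K\rfloor\le2K^2/T=8C^2/T$.

For the other two properties, call $i>b+K$ a \emph{coincidence} of $w$ and $w'$ if $u_i(w)=u_i(w')$.

\begin{claim}\label{clm:coin}
Fix $H$ and $f_1,\dots,f_b$. Let $w,w'$ and the functions $f_i$ with $i>b+K$ be independent and uniform. For $1\le k\le K$, there are at least $k$ coincidences with probability at most $(T/N)^k$.
\end{claim}

\begin{proof}
Draw independent uniform $c_i,c_i'\in\FF$ for $i>b+K$. Let the run of $w$ use the answer $c_i$ at step $i$. Let the run of $w'$ use $c_i$ at a coincidence and $c_i'$ otherwise. This generates the two runs with the correct joint distribution.

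Fix a set $E$ of $k$ steps after $H$. Define $d_j=w_j-w_j'$ for $j\in H$, $d_j=0$ for $j\in E$, and $d_j=c_j-c_j'$ for all other $j>b+K$. If $E$ is the set of the first $k$ coincidences, then
\[
\sum_{b<j<i}\frac{d_j}{i-j}=0\qquad\text{for every }i\in E.
\]
Condition on all the $c_j$ and $c_j'$. This leaves a system in the uniform variables $(d_j)_{j\in H}$, with matrix $(1/(i-j))_{i\in E,j\in H}$. The elements of $E\cup H$ are distinct in $\FF$, so this is a Cauchy matrix and has rank $k$. The system holds with probability $N^{-k}$, and there are at most $T^k$ choices of $E$.
\end{proof}

\paragraph{Wrong output.}
The true answers on $H$ form a uniform vector $w'$ that is independent of $w$ and of the later functions. The true run is the decoy run of $w'$. If $T\in H$, the two outputs agree with probability $1/N$. Otherwise they agree only if $T$ is a coincidence or $f_T$ collides on two distinct inputs. By Claim~\ref{clm:coin} with $k=1$, this has probability at most $(T+1)/N$.

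\paragraph{Unpredictability.}
Let $G$ consist of those $w$ that have at least $K$ coincidences with at most a $(T/N)^K/\delta$ fraction of all $w'$. By Claim~\ref{clm:coin} and Markov's inequality, $\Pr[w\notin G]\le\delta$.

Fix $K$ queries from $L$ at distinct steps after $H$. Any two vectors whose runs make all these queries have at least $K$ coincidences. If one such vector lies in $G$, then all of them together form at most a $(T/N)^K/\delta$ fraction of $\FF^H$. A union bound over at most $Q^K$ choices of the queries completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:path}: Hiding in a Subcube}

Let $\Lambda=4K=8C$, so that $\Lambda^h\le T$. Identify the first $\Lambda^h$ steps with $[\Lambda]^h$ in lexicographic order. Independently for each $j\in[h]$, let $D_j=[\Lambda]$ with probability $1/2$, and otherwise let $D_j$ be a uniform singleton. Put
\[
H=D_1\times\dots\times D_h.
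\]
For a step $i$, let $\prev(i)$ be the largest element of $H$ smaller than $i$, if there is one. A set $A$ is rich if $\prev$ takes at least $K$ distinct values on $A$.

\paragraph{Wrong output.}
Given $f$ and $H$, the output of the decoy run is a bijective function of $w_{\max H}$. It equals $\out(f)$ with probability $1/N$.

\paragraph{Unpredictability.}
Take $G=\FF^H$. Given $f$ and $H$, the input $u_i(w)$ is a bijective function of $w_{\prev(i)}$. Hence $K$ steps with distinct values of $\prev$ have independent uniform inputs. A union bound over the choices of $K$ queries from $L$ gives probability at most $(Q/N)^K$.

\paragraph{No isolation.}
Fix $A$. A \emph{level-$j$ interval} is the set of steps with a given prefix of $j$ digits. It is \emph{active} if the prefix lies in $D_1\times\dots\times D_j$. Every active interval contains an element of $H$. Let $Z_j$ be the number of active level-$j$ intervals that meet $A$.

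\begin{claim}
If $A$ meets $H$ and is not rich, then $1\le Z_j<2K$ for every $j\in[h]$.
\end{claim}

\begin{proof}
An element of $A\cap H$ lies in an active interval at every level, so $Z_j\ge1$. Suppose that $I_1<\dots<I_{2K}$ are active level-$j$ intervals, with $i_\ell\in A\cap I_\ell$. For $\ell\ge2$, the interval $I_{\ell-1}$ meets $H$, so
\[
\min I_{\ell-1}\le\prev(i_\ell)<i_\ell.
\]
It follows that $\prev(i_2)<\prev(i_4)<\dots<\prev(i_{2K})$, and $A$ is rich.
\end{proof}

Condition on $D_1,\dots,D_{j-1}$. Let $m$ be the number of level-$j$ intervals that meet $A$ and lie in an active level-$(j-1)$ interval. There are two cases.
\begin{itemize}
\item If $m\ge2K$, then with probability $1/2$ we have $D_j=[\Lambda]$, and so $Z_j=m\ge2K$.
\item If $m<2K$, then conditioned on $D_j$ being a singleton, $\EE[Z_j]=m/\Lambda<1/2$. So $Z_j=0$ with overall probability at least $1/4$.
\end{itemize}
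In both cases $1\le Z_j<2K$ has conditional probability at most $3/4$. Since $Z_j$ is determined by $D_1,\dots,D_j$, multiplying over the levels gives $(3/4)^h$. \qed

\subsection{Proof of Lemma~\ref{lem:adm}: Admissibility}

Fix the verifier's messages up to a seed $r$, a call $(\Phi,\epsilon,\mathsf{h})$ of that round, and $z_0$ with $\Phi^f(z_0)=0$. Condition on the draws for the earlier rounds. These determine a history $\nu$. We may assume that $\nu$ is live and $p(\nu)\ge2^{-4C}$, since otherwise the reply is $\bot$.

A sample from $W(\nu)$ determines a string $z$ for the call, and this string does not depend on $r$. Suppose that $z=z_0$ and the reply is not $\bot$. Then $\Phi^{f^w}(z_0)=1\ne\Phi^f(z_0)$, so $L(z_0)$ contains a patched query. The call is not exposed, so $w\in G$ and $A(L(z_0),w)$ is rich. The list $L(z_0)$ is fixed. By unpredictability, the fraction of $W(\nu)$ with these last two properties is at most
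\[
2^{4C}\cdot(QT/N)^K/\delta\;\le\;2^{4C}\cdot2^{-16C}\cdot100C\;\le\;\epsilon/4.
\]
Each $z\ne z_0$ has the same hash as $z_0$ on at most an $\epsilon/4$ fraction of seeds. So the expected fraction of seeds on which $\cP^*$ returns $\mathsf{h}_r(z_0)$ is at most $\epsilon/2$.

The draws for different seeds are independent, and there are $M\ge16Q\cdot2^{2C}$ seeds. By Hoeffding's inequality, the fraction exceeds $\epsilon$ with probability at most $\exp(-M\epsilon^2/2)\le e^{-8Q}$. There are at most $2^{Q+1}\cdot q\cdot2^Q\le2^{3Q+1}$ choices of the messages, the call and $z_0$. The total failure probability is below $2^{-Q}$. \qed

\subsection{Proof of Lemma~\ref{lem:acc}: Acceptance}

Choose $H$ from the hiding distribution. Choose $f$, $\pi$ and a sample $s=(w,\omega)$ uniformly, and put $y=\out(f^w)$. We compare three experiments.
\begin{itemize}
\item In $\mathsf{E}_0$, the prover runs $s$ throughout and the verifier has oracle $f^w$.
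\item In $\mathsf{E}_1$, the prover runs $s$ throughout and the verifier has oracle $f$.
\item In $\mathsf{E}_2$, the prover is $\cP^*$ without Steps~\ref{step:light} and~\ref{step:exposed}, and the verifier has oracle $f$.
\end{itemize}
Write $\beta'=\beta+Q/N$.

\paragraph{The honest experiment.}
$\mathsf{E}_0$ is an honest execution on a true claim, so it accepts with probability at least $2/3$. The execution is determined by $f^w$, $\pi$ and the two random tapes. Condition on these. By Lemma~\ref{lem:patch}, this does not change the distribution of $H$. It fixes every list $L$ in the execution, and also $A(L,w)$.

An exposed call requires one of three events: $w\notin G$; the set $A(L,w)$ meets $H$ and is not rich; or $L$ contains a patched query off the run. The expected number of exposed calls is therefore at most $q(\delta+\beta')$.

The verifier's own queries involve at most $C<K$ steps, so they cannot give a rich set. By the same reasoning, it makes a patched query with probability at most $\beta'$.

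\paragraph{Switching the verifier's oracle.}
$\mathsf{E}_0$ and $\mathsf{E}_1$ agree unless the verifier makes a patched query. Hence $\mathsf{E}_1$ accepts with probability at least $2/3-\beta'$, and its expected number of exposed calls is at most $q(\delta+2\beta')$.

Now fix $f,H,\pi$ and the verifier's coins. The verifier's messages are then functions of $y$ and the replies. Therefore $\mathsf{E}_1$ reaches a given pair $(y,\nu)$, consistent with these coins, exactly when $s\in W(\nu)$. There are at most $2^C$ possibilities for $y$ and the replies. So the final history has $p(\nu)<2^{-2C}$ with probability at most $2^{-C}$.

\paragraph{Resampling.}
By the last paragraph, conditioned on reaching $(y,\nu)$ in $\mathsf{E}_1$, the sample is uniform in $W(\nu)$. Induction on the rounds shows that $(f,H,y,\pi)$ and the verifier's view have the same joint distribution in $\mathsf{E}_1$ and $\mathsf{E}_2$. The same holds for the view before any one round together with the sample used in that round.

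By linearity of expectation, the two experiments have the same expected number of exposed calls. The full prover $\cP^*$ agrees with $\mathsf{E}_2$ if no call is exposed and the final history has $p(\nu)\ge2^{-2C}$, because $p$ can only decrease along a history. In that case also $p(\nu_0)\ge2^{-2C}$.

So the probability that $\cP^*$ is accepted, $y\ne\out(f)$ and $p(\nu_0)\ge2^{-2C}$ is at least
\[
\frac23-(2q+1)\Big(\beta+\frac QN\Big)-q\delta-\frac{T+1}N-2^{-C}.
\]
Here $(2q+1)\beta\le0.03$, $(2q+1)Q/N\le C/(100T)\le0.002$ and $q\delta\le0.01$. The last two terms sum to less than $0.001$. The probability therefore exceeds $0.6$. The conditions on $y$ and $p(\nu_0)$ depend only on $(f,H,y)$, so averaging gives the required triple. \qed

\section{Resampling Does Not Invert}\label{sec:owf}

This section proves Lemma~\ref{lem:owf}. As in \cite{HHRS15}, we track the weight of the samples that query the preimage. Put $\rho=t\cdot2^{-\kappa/R}$. We may assume $\rho\le1$, and then $t^R2^{-\kappa}=\rho^R\le\rho$. We may also assume that the algorithm never repeats a query, so the draws of $\cP^*$ can be made when they are needed.

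\subsection{Removing the Test on \texorpdfstring{$p(\nu)$}{p}}

Let $\cP^\circ$ be $\cP^*$ without Step~\ref{step:light}. A query at a live history $\nu$ produces a given live child $\nu^+$ with probability at most $p(\nu^+)/p(\nu)$. So, in round $j$, it produces a live child with
\[
p(\nu^+)<p(\nu)\cdot2^{-\kappa/R}/|M_j|
\]
with probability at most $2^{-\kappa/R}$. Except with probability $\rho$, none of the $t$ queries does this. Every live history reached then has
\[
p(\nu)\ge2^{-2C}\cdot2^{-\kappa}\cdot2^{-C}\ge2^{-4C}.
\]
Replacing $\cP^*$ by $\cP^\circ$ therefore changes the inversion probability by at most $\rho$.

\subsection{Removing the Preimage}

Choose $\pi'$, $x\in\bin^\kappa$ and $v\in\bin^{3\kappa}$ independently and uniformly. Let $\pi$ be $\pi'$ with the value at $x$ changed to $v$. In the \emph{real} process, the algorithm receives $v$ and has access to $\pi$ and to $\cP^\circ$ built from $\pi$. This is the inversion experiment. In the \emph{ideal} process, $\pi'$ replaces $\pi$ in both oracles. There, $x$ is independent of $\pi'$ and of the algorithm's view.

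Let $W'$ and $p'$ be the analogues of $W$ and $p$ for $\pi'$. Say that a sample \emph{hits} if its run queries the one-way function at $x$. The runs under $\pi$ and $\pi'$ agree until the first hit. A run includes the computation of the lists $L(z)$, so a sample that does not hit also gives the same outcome in Step~\ref{step:exposed} under both oracles.

For a live history $\nu$ reached in the ideal process, and a query that extends it, define
\begin{align*}
\gamma(\nu)&=\frac{|\{s\in W(\nu): s\text{ hits within the rounds of }\nu\}|}{|W'(\nu)|},\\
\alpha&=\frac{|\{s\in W'(\nu): s\text{ hits by the end of the new round}\}|}{|W'(\nu)|}.
\end{align*}
Note that $\gamma(\nu_0)=0$.

\begin{claim}\label{clm:step}
For each such query in the ideal process:
\begin{enumerate}
\item $\EE[\alpha]\le Q2^{-\kappa}$.
\item The real and ideal replies have statistical distance at most $\alpha+\gamma(\nu)$.
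\item Given $\pi',x,v$ and the past, the child $\nu^+$ satisfies $\EE[\gamma(\nu^+)]\le\alpha+\gamma(\nu)$. Here $\gamma$ is $0$ on histories that are not live.
\end{enumerate}
\end{claim}

\begin{proof}
For the first item, each run under $\pi'$ makes at most $Q$ queries, and $x$ is independent of them.

For the second, consider the samples in $W'(\nu)$ that do not hit by the end of the new round. There are $(1-\alpha)|W'(\nu)|$ of them. They also lie in $W(\nu)$ and give the same reply in both processes. Moreover, $|W(\nu)|\le(1+\gamma(\nu))|W'(\nu)|$. So the replies can be coupled to agree with probability at least $(1-\alpha)/(1+\gamma(\nu))\ge1-\alpha-\gamma(\nu)$.

For the third, a live child $\nu^+$ is produced with probability at most $|W'(\nu^+)|/|W'(\nu)|$. The sets $W(\nu^+)$ are disjoint subsets of $W(\nu)$. Hence $\EE[\gamma(\nu^+)]$ is at most the number of samples in $W(\nu)$ that hit by the end of the new round, divided by $|W'(\nu)|$. Those that hit earlier contribute $\gamma(\nu)$. The others lie in $W'(\nu)$ and contribute at most $\alpha$.
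\end{proof}

\subsection{Completing the Proof}

Let $\Gamma_j$ be the sum of $\gamma(\nu)$ over the $j$-round histories reached in the ideal process. Then $\Gamma_0=0$. There are at most $t$ queries, so Claim~\ref{clm:step} gives
\[
\EE[\Gamma_{j+1}]\le t\big(\EE[\Gamma_j]+Q2^{-\kappa}\big),
\qquad\text{and hence}\qquad
\EE[\Gamma_j]\le2t^jQ2^{-\kappa}.
\]
Couple the two processes query by query. The probability that they ever differ is at most the expected sum, in the ideal process, of the statistical distances at the individual queries. Queries to the prover contribute at most
\[
t\Big(Q2^{-\kappa}+\sum_{j<R}\EE[\Gamma_j]\Big)\le5t^RQ2^{-\kappa}\le5Q\rho.
\]
Direct queries to the one-way function contribute at most $t2^{-\kappa}\le\rho$.

In the ideal process, the algorithm outputs $x$ with probability at most $2^{-\kappa}\le\rho$. The value $v$ has another preimage with probability at most $2^{-2\kappa}\le\rho$. Adding the $\rho$ lost in passing to $\cP^\circ$, the inversion probability is at most $5Q\rho+4\rho\le6Q\rho$. This proves Lemma~\ref{lem:owf}. \qed

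\end{document}
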